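\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title{A Short Proof of Global Spherically Symmetric Classical Solvability
for Compressible Navier--Stokes Equations with Large Data and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Wen, Yao and Zhu proved that the isentropic compressible Navier--Stokes
equations in an annulus or outside a ball of $\mathbb R^n$, $n\ge2$, have a
unique global spherically symmetric classical solution for large data with
vacuum. We give a short, self-contained proof. The flow map is constructed by
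one Galerkin approximation whose Jacobian is a step function. This needs no
local existence theory, and it treats vacuum and unbounded domains in a single
limit. Spatial regularity is then read off from an explicit formula for the
Jacobian. We also show that their $H^5$ regularity theorem requires one more
compatibility condition on the boundary, and we prove it under that condition.
\end{abstract}

\section{Introduction}

Let $\Omega=\{{\bf x}\in\mathbb R^n: a<|{\bf x}|<b\}$, where $n\ge2$ and
$0<a<b\le\infty$. The density $\rho\ge0$ and the velocity ${\bf u}$ of a viscous
isentropic gas in $\Omega$ obey
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\nabla\cdot(\rho{\bf u})=0,\\
(\rho{\bf u})_t+\nabla\cdot(\rho{\bf u}\otimes{\bf u})+\nabla P
=\mu\Delta{\bf u}+(\mu+\lambda)\nabla(\nabla\cdot{\bf u})+\rho{\bf f}.
\end{cases}
\end{equation}
Here $P=K\rho^\gamma$ with $K>0$ and $\gamma>1$, and the viscosities satisfy
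$\mu>0$ and $2\mu+n\lambda\ge0$, so that $\nu=2\mu+\lambda>0$. We prescribe
\begin{equation}\label{IB}
(\rho,{\bf u})|_{t=0}=(\rho_0,{\bf u}_0),\qquad
{\bf u}\to0\ \text{ as }|{\bf x}|\to a\text{ or }b .
\end{equation}
All data and solutions are spherically symmetric: scalars depend on
$r=|{\bf x}|$ and $t$, and each vector field has the form
${\bf v}=v(r,t){\bf x}/r$. Put $m=n-1$, $I=(a,b)$, $\dv v=v_r+mv/r$ and
$\dot h=h_t+uh_r$. Then \eqref{NS} becomes
\begin{equation}\label{rad}
\dot\rho+\rho\dv u=0,\qquad \rho(\dot u-f)=(\nu\dv u-P)_r .
\end{equation}
With $P_0=K\rho_0^\gamma$, the compatibility condition of Cho and Kim \cite{CK}
reads
\begin{equation}\label{comp}
(\nu\dv u_0-P_0)_r=\rho_0\big(g-f(\cdot,0)\big)
\quad\text{for some }\ {\bf g}=g(r){\bf x}/r\in D_0^1 .
\end{equation}

We recall the earlier work. For positive density, global large solutions were
found by Kazhikhov and Shelukhin \cite{KS} in one dimension and by Jiang
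\cite{Jiang} outside a ball. With vacuum, local strong and classical solutions
are due to Cho, Choe and Kim \cite{CCK,CK}. Choe and Kim \cite{ChoeKim} obtained
global radial strong solutions for $\gamma\ge2$, and Fan, Jiang and Ni \cite{FJN}
reached $\gamma\ge1$. Ding, Wen, Yao and Zhu \cite{DWYZ} then proved Theorem
\ref{T1} below. Their proof starts from a local solution with positive density
and from the global estimates of \cite{ChoeKim,FJN}. It adds higher estimates,
removes the lower bound on the density, and finally lets $b\to\infty$.

Our proof uses none of these results. We apply Galerkin's method to the flow
map, in a space on which the Jacobian $J$ is a step function. Nonlinear
functions of a step function are step functions on the same mesh. For this
reason the pointwise argument that bounds the density works for the Galerkin
system itself. The remaining estimates come from testing with three time
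derivatives of the unknown. No derivative of the density enters them.

Several ingredients are borrowed. The representation of $J$ and the way it is
bounded go back to \cite{KS}; see Huang \cite{Huang} for a radial version. The
use of the effective viscous flux and of material derivatives follows Hoff
\cite{Hoff95}. Flow map coordinates, with estimates on the flux in the presence
of vacuum, were used in one dimension by Li and Xin \cite{LX} and by Li
\cite{Li}; the latter is the closest work in method, and it also passes through
local solutions with positive density. Semidiscrete Lagrangian schemes are a
known way to construct weak solutions \cite{Hoff86,HJ,KP}. The multipliers in
Lemma \ref{L32} are those of \cite{DWYZ}. Our contribution is a Galerkin scheme
that carries all the estimates up to the classical level, with vacuum, and so
replaces the chain of arguments described above.

\bigskip
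\noindent{\bf Notations.}

(1) $D^k$ consists of the locally integrable functions on $\Omega$ with
$\nabla^k{\bf v}\in L^2$, and $D_0^1$ is the closure of $C_c^\infty(\Omega)$ for
the norm $\|\nabla{\bf v}\|_{L^2}$.

(2) For functions on $I$, all integrals $\int$ without limits and all spaces
$L^p$, $H^k$ refer to the measure $r^m\,dr$. As $a>0$, these norms are equivalent
to those of the corresponding functions or fields on $\Omega$, and
$H^1\subset L^\infty$. We write $\|\cdot\|$ for the $L^2$ norm.

(3) $Q_T=\bar I\times[0,T]$, $L^pX=L^p(0,T;X)$ and $CX=C([0,T];X)$. The spaces
$H^1X$ and $W^{2,\infty}X$ are defined in the same way.

(4) $C$ denotes constants that depend only on the data and $T$. We write
$A=O(B)$ for $|A|\le CB$, and $A\sim B$ for $C^{-1}B\le A\le CB$.

\bigskip
The first result is the main theorem of \cite{DWYZ}.

\begin{Theorem}\label{T1}
Let $0\le\rho_0\in L^1\cap H^2$, $\rho_0^\gamma\in H^2$,
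${\bf u}_0\in D_0^1\cap D^3$, ${\bf f}\in C([0,\infty);H^1)$ and
${\bf f}_t\in L^2_{loc}([0,\infty);L^2)$, and let \eqref{comp} hold. For every
$T>0$, problem \eqref{NS}--\eqref{IB} has exactly one spherically symmetric
solution with
\[
\rho\ge0,\qquad \rho,\rho^\gamma\in CH^2,\qquad {\bf u}\in C(D_0^1\cap D^3),
\qquad {\bf u}_t\in L^\infty D_0^1\cap L^2D^2 .
\]
\end{Theorem}

\begin{Remark}
The solution is classical, because $H^1$ functions on $I$ are continuous and
\eqref{NS} then gives the continuity of $\rho_t$ and $(\rho{\bf u})_t$. The
requirement $\sqrt{\rho_0}\,{\bf g}\in L^2$ of \cite{DWYZ} is automatic, since
$g$ is bounded by \eqref{V} below.
\end{Remark}

\begin{Theorem}\label{T2}
Suppose, in addition, that $\rho_0,\rho_0^\gamma\in H^5$,
$\nabla\sqrt{\rho_0}\in L^\infty$, ${\bf u}_0\in D^5$, that
$\sqrt{\rho_0}\,\nabla^2{\bf g}$ and $\rho_0\nabla^3{\bf g}$ are in $L^2$, and that
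${\bf f}\in CH^3\cap L^2H^4$, ${\bf f}_t\in CH^1\cap L^2H^2$,
${\bf f}_{tt}\in L^2L^2$. Then the solution satisfies
\begin{equation}\label{high}
\rho,\rho^\gamma\in CH^5,\quad {\bf u}\in L^\infty D^5\cap L^2D^6,\quad
{\bf u}_t\in L^2D^3,\quad
\sqrt\rho\,\nabla^2{\bf u}_t,\ \rho\nabla^3{\bf u}_t\in L^\infty L^2
\end{equation}
if and only if, at each finite endpoint of $I$ where $\rho_0>0$,
\begin{equation}\label{comp2}
\big(\nu\dv g-\nu u_{0r}^2+\gamma P_0\dv u_0\big)_r+\rho_0f_t(\cdot,0)=0 .
\end{equation}
\end{Theorem}

\begin{Remark}
Theorem 1.2 in the arXiv version of \cite{DWYZ} asserts \eqref{high} without
\eqref{comp2}, and in that form it is false. The data $b<\infty$, $\rho_0=1$,
$u_0=g=0$, $f=\sin t$ satisfy all the other hypotheses, but the left side of
\eqref{comp2} equals $1$. The condition says that $u_{tt}$ vanishes on the
boundary at $t=0$. It is used tacitly in Theorem 3.1 of \cite{DWYZ}.
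\end{Remark}

Section 2 contains the complete proof of Theorem \ref{T1}. Section 3 deduces
Theorem \ref{T2} from it. Replacing $\rho$ by $\rho/\nu$ and $K$ by
$K\nu^{\gamma-1}$, we take $\nu=1$ from now on.

\section{Proof of Theorem \ref{T1}}

We rewrite the problem as one equation for the flow map, solve that equation
(Theorem \ref{T21}), and return to the Eulerian variables.

Let $V$ be the Hilbert space of functions with $\dv v\in L^2$, $v(a)=0$, and
$v(b)=0$ if $b<\infty$, normed by $\|\dv v\|$. The operator $\dv$ maps
$C_c^\infty(I)$ onto the test functions with integral zero, so $C_c^\infty(I)$ is
dense in $V$. Integration by parts gives $\|\dv v\|^2=\int(v_r^2+mv^2/r^2)$. Thus
$V$ corresponds exactly to the spherically symmetric fields in $D_0^1$. Moreover,
\begin{equation}\label{V}
\|v\|_{L^\infty}+\|v_r\|_{H^k}+\|v/r\|_{H^k}\le C_k\|\dv v\|_{H^k}
\qquad(v\in V,\ k\ge0).
\end{equation}
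Indeed, $r^mv=\int_a^rs^m\dv v\,ds$ gives $|v|\le r^{1-n/2}\|\dv v\|$. The other
bounds follow by induction from $(v/r)_r=(v_r-v/r)/r$ and $v_r=\dv v-mv/r$. In
particular, functions in $V$ tend to zero at both ends of $I$, and
$\|\dv v\|_{H^k}$ controls $\|\nabla{\bf v}\|_{H^k}$.

Label each particle by its initial radius $y\in I$, and describe its position by
$R=(y^n+ny^m\xi)^{1/n}$ with $\xi(\cdot,t)\in V$ and $\xi(\cdot,0)=0$. In these
variables $\dv$ and $\int$ refer to $y$. Define
\begin{equation}\label{def}
\begin{gathered}
J=1+\dv\xi,\qquad \alpha=(y/R)^m,\qquad U=R_t,\qquad F=f(R,t),\\
\Theta=J_t/J,\qquad P=P_0J^{-\gamma},\qquad G=\Theta-P .
\end{gathered}
\end{equation}
Then $R^n=a^n+n\int_a^yJs^m\,ds$. If $J>0$, the map $R(\cdot,t)$ is an increasing
bijection of $\bar I$. Also $R_y=\alpha J$ and $\alpha_y=m\alpha(1/y-R_y/R)$, so
\begin{equation}\label{geo}
J\sim1\quad\Longrightarrow\quad R\sim y,\quad \alpha\sim1,\quad R_y\sim1,
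\quad|\alpha_y|\le C .
\end{equation}
Differentiating $R^n=y^n+ny^m\xi$ in time gives
\begin{equation}\label{id}
\alpha\xi_t=U,\qquad \alpha\xi_{tt}=U_t+\frac{mU^2}R,\qquad
\alpha\xi_{ttt}=U_{tt}+\frac{3mUU_t}R+\frac{m(m-1)U^3}{R^2}.
\end{equation}
The definition of $G$ is the linear equation
$(J^\gamma)_t=\gamma GJ^\gamma+\gamma P_0$. Hence
\begin{equation}\label{J}
J^\gamma=e^{\gamma\Psi}\Big(1+\gamma P_0\int_0^te^{-\gamma\Psi}ds\Big),
\qquad \Psi=\int_0^tG\,ds .
\end{equation}
If $\rho(R,t)=\rho_0/J$ and $u(R,t)=U$, then $(\dv u)(R,t)=\Theta$ and the first
equation of \eqref{rad} holds. The second becomes $G_y=\rho_0\alpha(U_t-F)$, or
\begin{equation}\label{W}
\int\rho_0(U_t-F)\alpha\varphi+\int G\dv\varphi=0\qquad(\varphi\in V).
\end{equation}

\begin{Theorem}\label{T21}
Under the hypotheses of Theorem \ref{T1}, equation \eqref{W} has exactly one
solution $\xi\in W^{2,\infty}V$ with $\xi(0)=0$, $\xi_t(0)=u_0$ and with
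$J$, $1/J$, $J_t$ bounded and $J>0$. It satisfies $G,G_t\in L^\infty L^2$ and
$(\sqrt{\rho_0}\,U_t)_t\in L^2L^2$.
\end{Theorem}

We first set up the approximation. For $N\ge2$, let $I_N=I$ if $b<\infty$ and
$I_N=(a,a+N)$ otherwise. Divide $I_N$ into $N^2$ cells of equal length. A
\emph{step function} will be a function that is constant on each cell and zero
outside $I_N$. Let $V_N$ consist of the $\varphi\in V$ that vanish outside $I_N$
and for which $\dv\varphi$ is a step function. On each cell $y^m\varphi$ is
monotone, and its values at the interior nodes are arbitrary. Summation by parts
therefore gives, for the total variation on $I_N$ of a step function $h$,
\begin{equation}\label{var}
\Var h=\sup\Big\{\int h\dv\varphi:\ \varphi\in V_N,\ |y^m\varphi|\le1\Big\}.
\end{equation}
The orthogonal projections $\Pi_N:V\to V_N$ converge strongly to the identity.
To see this, note that for $\varphi\in C_c^\infty(I)$ and large $N$, the function
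$\dv\Pi_N\varphi$ consists of the cell averages of $\dv\varphi$.

Let $P_N$ be the step function of cell averages of $P_0$. By \eqref{V},
$u_0^2/y\in V$. Put
\[
\rho_N=\rho_0+\frac{e^{-y}}N,\qquad u_N=\Pi_Nu_0,\qquad
g_N=\Pi_N\Big(g+\frac{mu_0^2}y\Big)-\frac{mu_N^2}y .
\]
Then $\rho_N$ and $P_N$ are bounded in $L^1\cap L^\infty$, and $g_N\to g$
uniformly. Until we pass to the limit, we use \eqref{def} and \eqref{J} with $P_N$
in place of $P_0$ and with the uniformly bounded force
\[
F=g_N+\frac{\rho_0}{\rho_N}\big(f(R,t)-g\big).
\]
We seek $\xi(t)\in V_N$ with $\xi(0)=0$, $\xi_t(0)=u_N$ and
\begin{equation}\label{WN}
\int\rho_N(U_t-F)\alpha\varphi+\int G\dv\varphi=0\qquad(\varphi\in V_N).
\end{equation}
By \eqref{id}, this is a second order system of ordinary differential equations
on the open set $\{\xi\in V_N:J>0\}$. Its coefficients are continuous, and its mass
form $\int\rho_N\alpha^2\varphi\tilde\varphi$ is positive definite. Peano's theorem
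provides a maximal $C^2$ solution. Observe that $G$ and $\Psi$ are step functions.

The force was chosen to preserve \eqref{comp}. At $t=0$, for $\varphi\in V_N$,
\[
\int G\dv\varphi=\int(\dv u_0-P_0)\dv\varphi=-\int\rho_0\big(g-f(\cdot,0)\big)\varphi,
\]
so \eqref{WN} reduces to $\int\rho_N(U_t(0)-g_N)\varphi=0$. By \eqref{id},
$U_t(0)-g_N$ itself lies in $V_N$. Therefore
\begin{equation}\label{init}
U_t(0)=g_N,\qquad \xi_{tt}(0)=\Pi_N(g+mu_0^2/y).
\end{equation}
In the next three lemmas the constants do not depend on $N$, and
$|h|_N^2=\int\rho_Nh^2$.

\begin{Lemma}\label{L21}
The solution of \eqref{WN} exists on $[0,T]$ and satisfies
\[
J\sim1,\qquad |U|_N+\Var\Psi+\int_0^T\|G\|^2dt\le C .
\]
\end{Lemma}

\begin{proof}
We work on the part of $[0,T]$ where the solution exists. Taking
$\varphi=\xi_t$ gives
\[
\frac d{dt}\int\Big(\frac{\rho_NU^2}2+\frac{JP}{\gamma-1}\Big)+\int J\Theta^2
=\int\rho_NFU\le C|U|_N .
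\]
This bounds $|U|_N$ and the time integral of $\int J\Theta^2$.

Next fix $\varphi\in V_N$ with $|y^m\varphi|\le1$, and integrate \eqref{WN} in
time. Since $R^{-m}U_t=(R^{-m}U)_t+mR^{-n}U^2$, we get
\[
\int\Psi\dv\varphi=-\int\rho_Ny^m\varphi\,
\Big(R^{-m}U\Big|_0^t+\int_0^t\big(mR^{-n}U^2-R^{-m}F\big)ds\Big).
\]
The right side is bounded, because $R\ge a$ and $|U|_N+\int\rho_N\le C$. By
\eqref{var}, $\Var\Psi\le C$.

Let $\psi(t)$ be the value of $e^{-\gamma\Psi}$ on the first cell. Then
$e^{-\gamma\Psi}\sim\psi$ on $I_N$, and \eqref{J} gives
\[
C^{-1}\le J^\gamma\psi\le C\Big(1+\int_0^t\psi\,ds\Big)\qquad\text{on }I_N .
\]
Since $\int(J-1)=0$, at each time $J\le1$ on some cell and $J\ge1$ on some cell.
Hence $C^{-1}\le\psi\le C(1+\int_0^t\psi\,ds)$. Gronwall's inequality gives
$\psi\sim1$, and so $J\sim1$. It follows that $\|P\|\le C$, which yields the bound
on $G=\Theta-P$. Finally, these bounds keep $(\xi,\xi_t)$ in a compact subset of
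$\{J>0\}\times V_N$, so the solution exists on all of $[0,T]$.
\end{proof}

Put $S=|G|+P$. From $J_t=J\Theta$, $\Theta=G+P$ and $P_t=-\gamma P\Theta$ we obtain
\begin{equation}\label{Jt}
J_t=O(S),\qquad J_{tt}=JG_t+J(\Theta^2-\gamma P\Theta)=JG_t+O(S^2).
\end{equation}
Applying \eqref{var} to $G$ and using \eqref{WN} gives $\Var G\le C(1+|U_t|_N)$.
The length of $I_N$ is bounded below, so
\begin{equation}\label{sup}
\|S\|_{L^\infty}\le C\big(1+|U_t|_N+\|G\|\big).
\end{equation}

\begin{Lemma}\label{L22}
On $[0,T]$,
$\ \displaystyle\|S\|+\|U\|_{L^\infty}+\int_0^T\big(|U_t|_N^2+\|S\|_{L^\infty}^2\big)dt\le C$.
\end{Lemma}

\begin{proof}
Let $E=1+\int JG^2$. Then $E(0)\le C$, and $\int_0^TE\,dt\le C$ by Lemma \ref{L21}.
By \eqref{V} and \eqref{Jt}, $\|U\|_{L^\infty}^2\le C\|S\|^2\le CE$. Taking
$\varphi=\xi_{tt}$ gives
\[
\int\rho_N(U_t-F)\Big(U_t+\frac{mU^2}R\Big)+\int GJ_{tt}=0 .
\]
Now use $|U^2|_N\le C\|U\|_{L^\infty}$, \eqref{Jt} and \eqref{sup} to find
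\[
E'+|U_t|_N^2\le CE+C\int S^3\le CE\big(1+|U_t|_N+E^{1/2}\big)
\le\tfrac12|U_t|_N^2+CE^2 .
\]
Since $E$ is integrable, Gronwall's inequality bounds $E$ and
$\int_0^T|U_t|_N^2dt$. The rest follows from \eqref{sup}.
\end{proof}

\begin{Lemma}\label{L23}
On $[0,T]$,
$\ \displaystyle\|G_t\|+\|S\|_{L^\infty}+\|J_{tt}\|+\int_0^T|U_{tt}|_N^2dt\le C$.
\end{Lemma}

\begin{proof}
The map $(y,t)\mapsto(R,t)$ is bi-Lipschitz, so the chain rule applies to
$f(R,t)$. With \eqref{geo} it gives
$\|F_t\|\le C\|f_t\|+C\|f_r\|$. Thus $\xi\in H^3(0,T;V_N)$. Differentiate
\eqref{WN} in time, using $\alpha_t=-m\alpha U/R$, and take $\varphi=\xi_{ttt}$. By
\eqref{id},
\[
\int\rho_N(U_{tt}+e_1)(U_{tt}+e_2)+\int G_tJ_{ttt}=0,
\]
where $e_1=-F_t-mU(U_t-F)/R$ and $e_2=3mUU_t/R+m(m-1)U^3/R^2$. By Lemma
\ref{L22}, $|e_1|_N$ and $|e_2|_N$ are bounded in $L^2(0,T)$. Differentiating
\eqref{Jt} gives $J_{ttt}=JG_{tt}+O(S|G_t|+S^3)$. Since $\|S\|\le C$, we obtain
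\[
\frac d{dt}\int JG_t^2+|U_{tt}|_N^2
\le C\big(|e_1|_N^2+|e_2|_N^2\big)
+C\big(1+\|S\|_{L^\infty}^2\big)\Big(1+\int JG_t^2\Big).
\]
At $t=0$, \eqref{init} and \eqref{sup} bound $\|J_{tt}\|$ and $\|S\|_{L^\infty}$, so
\eqref{Jt} bounds $\|G_t\|$. Gronwall's inequality and Lemma \ref{L22} now control
$\|G_t\|$ and $\int_0^T|U_{tt}|_N^2dt$. Then
$|U_t|_N\le|g_N|_N+\int_0^T|U_{tt}|_Ndt\le C$, and \eqref{sup} and \eqref{Jt} give
the two remaining bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T21}]
\emph{Existence.} We restore the index $N$. The functions $\xi_N$ are bounded in
$W^{2,\infty}V$. Along a subsequence they converge weakly-$*$ to some $\xi$. By the
Arzel\`a--Ascoli theorem, $\xi_N$ and $\partial_t\xi_N$ converge locally uniformly.
Hence so do $R_N$, $\alpha_N$, $U_N$ and $f(R_N,t)$, and $\xi$ has the required
initial values.

The functions $\Psi_N$ have uniformly bounded variation in $y$ and are uniformly
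Lipschitz in $t$. By Helly's theorem a further subsequence converges pointwise.
By \eqref{J}, $J_N\to J$ boundedly almost everywhere. Consequently
$G_N=\partial_tJ_N/J_N-P_NJ_N^{-\gamma}$ tends to $G$ weakly in $L^2L^2$. Also
$\partial_tU_N\to U_t$ weakly-$*$ in $L^\infty(Q_T)$, while $\rho_N\to\rho_0$ and
$\rho_NF_N\to\rho_0f(R,t)$ in $L^1L^1$. Testing \eqref{WN} with $\Pi_N\varphi$ and
letting $N\to\infty$ gives \eqref{W}. The bounds of Lemmas \ref{L21}--\ref{L23}
pass to the limit by weak lower semicontinuity.

\emph{Uniqueness.} For two solutions, write $[h]$ for the difference of the two
values of $h$, and put $\eta=\|[J]\|$. Quantities without brackets belong to the
first solution. By \eqref{V} and \eqref{geo}, $|[R]|+|[\alpha]|\le C|[\xi]|\le C\eta$.
Every convex combination $R_s$ of the two flow maps satisfies $R_s\sim y$ and
$\partial_yR_s\sim1$. So $[F]=[R]\int_0^1f_r(R_s,t)\,ds$ gives $\|[F]\|\le C\eta$.
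By \eqref{id},
\begin{equation}\label{acc}
\alpha(U_t-F)=\alpha^2\xi_{tt}-m\alpha^3\xi_t^2/R-\alpha F .
\end{equation}
Since $\xi_t$, $\xi_{tt}$, $F$ and $J_t$ are bounded for both solutions,
\[
[\alpha(U_t-F)]=\alpha^2[\xi_{tt}]+O\big(\eta+|[\xi_t]|+|[F]|\big),\qquad
[G]=[J_t]/J+O(|[J]|).
\]
Subtract the two equations \eqref{W} and take $\varphi=[\xi_t]$. Using
$\rho_0\in L^1\cap L^\infty$, $|\alpha_t|\le C$ and $(\eta^2)'\le2\eta\|[J_t]\|$, we get
\[
\frac d{dt}\Big(\eta^2+\int\rho_0\alpha^2[\xi_t]^2\Big)+\int\frac{[J_t]^2}J
\le C\Big(\eta^2+\int\rho_0\alpha^2[\xi_t]^2\Big).
\]
Hence $\eta=0$, and the solutions coincide.
\end{proof}

From now on $\xi$ is the solution of Theorem \ref{T21}.

\begin{Lemma}\label{L24}
Let $k\ge1$, $P_0\in H^k$, and $G\in L^1H^k$ as a function of $(y,t)$. Then
$J-1\in CH^k$. Composition with $R(\cdot,t)$, or with its inverse, is bounded on
$H^j$ uniformly in $t$ for $j\le k+1$, and strongly continuous in $t$ for $j\le k$.
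\end{Lemma}

\begin{proof}
We have $\Psi\in CH^k$, and $H^k$ is an algebra contained in $L^\infty$. So
\eqref{J} gives $J-1\in CH^k$. Differentiate $R_y=\alpha J$ repeatedly. The
derivatives $\partial_yR,\dots,\partial_y^kR$ are bounded and continuous on $Q_T$, and
$\partial_y^{k+1}R\in L^\infty(Q_T)+L^\infty L^2$. By \eqref{geo} the inverse map has the
same properties. The chain rule gives the bounds, because the derivative of order
$k+1$ of the map multiplies only a first derivative of the function, which lies in
$L^2\cap L^\infty$. Continuity in $t$ is clear for functions in $C_c^\infty(\bar I)$ and
extends by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Existence.} By \eqref{V} and \eqref{geo}, the function \eqref{acc} is bounded
and its $y$-derivative lies in $L^\infty(Q_T)+L^\infty L^2$. As $\rho_0\in H^1$, the
equation $G_y=\rho_0\alpha(U_t-F)$ gives $G\in L^\infty H^2$. Differentiating the same
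equation in time gives $G_{yt}\in L^2L^2$. Lemma \ref{L24} now applies with $k=2$.

Define $\rho(R,t)=\rho_0/J$ and $u(R,t)=U$, and regard $P=K\rho^\gamma$,
$\Theta=\dv u$ and $G$ as functions of $(r,t)$. Then \eqref{rad} and \eqref{IB} hold,
$u(t)\in V$, and Lemma \ref{L24} gives
\[
\rho,P\in CH^2,\qquad \Theta=G+P\in L^\infty H^2,\qquad
\dot G\in L^\infty L^2\cap L^2H^1 .
\]
Therefore
\[
\dv u_t=\Theta_t=\dot G-\gamma P\Theta-u\Theta_r\in L^\infty L^2\cap L^2H^1 .
\]
By \eqref{V}, ${\bf u}_t\in L^\infty D_0^1\cap L^2D^2$.

It remains to show that $\Theta\in CH^2$. The function $\dot u=u_t+uu_r$ is bounded,
and its $r$-derivative is in $L^\infty L^2\cap L^2H^1$. Hence $\rho\dot u\in L^2H^2$. In
the variables $(y,t)$ we have $\rho\dot u=\rho_0U_t/J$, so its material derivative is
in $L^2L^2$. Thus $(\rho\dot u)_t\in L^2L^2$ as well. The embedding
$L^2H^2\cap H^1L^2\subset CH^1$ \cite[Ch.~1, Thm.~3.1]{LM} gives $\rho\dot u\in CH^1$.
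(Multiplication by $r^{m/2}$ reduces this embedding to the unweighted one.) Hence
$\Theta_r=P_r+\rho\dot u-\rho f\in CH^1$. Since also $\Theta\in CL^2$, we conclude that
$\Theta\in CH^2$, and ${\bf u}\in C(D_0^1\cap D^3)$ by \eqref{V}.

\emph{Uniqueness.} Let $(\rho,u)$ be any solution in the stated class. Then
$\Theta=\dv u\in CH^2$ and $\dot\Theta\in L^\infty L^2$, and $u,u_r$ are bounded. Let $R$
be the flow of $u$, and put $\xi=(R^n-y^n)/(ny^m)$. Along the flow, $J_t=J\Theta$ and
$\rho J=\rho_0$. Hence $J>0$, the functions $J$, $1/J$, $J_t$ are bounded,
$\xi\in W^{2,\infty}V$, and \eqref{W} holds. So $\xi$ is the solution of Theorem
\ref{T21}, and it determines $(\rho,u)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We work directly with the solution just constructed. Put $v=\dot u$ and
$Y=L^\infty H^1\cap L^2H^2$. The space $Y$ is an algebra, and multiplication by $u$,
$v$ or $1/r$ preserves it. The rule $(\phi_r)^{\displaystyle\cdot}=(\dot\phi)_r-u_r\phi_r$ gives
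\[
\dot G=\dv v-Q,\qquad Q=u_r^2+mu^2/r^2-\gamma P\Theta .
\]
In particular $v\in L^\infty V$ and $\dv v\in L^2H^1$. The material derivative of
$G_r=\rho(v-f)$ is then
\begin{equation}\label{v}
\rho\dot v=(\dv v)_r-h,\qquad h=Q_r-\rho\dot f-muG_r/r .
\end{equation}
On $O=\{y\in\bar I:\rho_0(y)>0\}$ we have $v(\cdot,0)=g$, by \eqref{comp}. Define $z_0$
on $O$ by $\rho_0z_0=(\dv g)_r-h(\cdot,0)$. Since $u_0$ vanishes on the boundary,
\eqref{comp2} says exactly that $z_0=0$ at the endpoints of $I$ that belong to $O$.

\begin{Lemma}\label{L31}
We have $J-1,\rho,P\in CH^3$, $h\in Y$ and $\dot h\in L^2L^2$.
\end{Lemma}

\begin{proof}
Since $G_r=\rho(v-f)\in Y$, we have $G\in L^2H^3$. Lemma \ref{L24} with $k=2$
transfers this to the variables $(y,t)$, and with $k=3$ it gives the first claim.
So $P,\Theta,u_r,u/r$ and their $r$-derivatives lie in $Y$. As
$\dot f=f_t+uf_r\in Y$, it follows that $h\in Y$.

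The material derivatives of $u_r$, $u/r$ and $P$ are $v_r-u_r^2$, $v/r-u^2/r^2$ and
$-\gamma P\Theta$. They lie in $L^2H^1$, hence so does $\dot Q$. We also have
$\dot G\in L^2H^1$ and $\ddot f=f_{tt}+2uf_{rt}+u^2f_{rr}+vf_r\in L^2L^2$. Therefore
$\dot h\in L^2L^2$.
\end{proof}

\begin{Lemma}\label{L32}
If \eqref{comp2} holds, then $\rho\dot v\in L^2H^1$, $\rho^{3/2}\dot v\in L^\infty L^2$ and
$\rho^2\dot v\in Y$.
\end{Lemma}

\begin{proof}
We use the variables $(y,t)$, as Lemma \ref{L24} permits, and put $z=v_t$ on $O$.
Thus $\sqrt{\rho_0}\,z\in L^2L^2$. Equation \eqref{v} becomes
\begin{equation}\label{vL}
\kappa\rho_0v_t-v_{yy}=\beta v_y-\sigma v-R_y^2h,
\end{equation}
where $\kappa=R_y^2/J$, $\beta=mR_y/R-R_{yy}/R_y$ and $\sigma=mR_y^2/R^2$. By Lemma
\ref{L31} and the boundedness of $u_r$ and $u_{rr}$, the functions $\kappa,\beta,R_y$
are bounded and Lipschitz on $Q_T$. Also $\kappa\sim1$ and
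$|\sigma|+|\sigma_t|\le C/y$. Differentiating in time gives, on $O$,
\begin{equation}\label{z}
\kappa\rho_0z_t-z_{yy}=\beta z_y-\sigma z+q,\qquad
q=\beta_tv_y-\sigma_tv-(R_y^2h)_t-\kappa_t\rho_0z\in L^2L^2 .
\end{equation}
The hypotheses on ${\bf g}$ and $h(\cdot,0)\in H^1$ show that
$\sqrt{\rho_0}\,(\rho_0z_0)$ and $\rho_0(\rho_0z_0)'$ are in $L^2(O)$. Since
$|\rho_0'|\le C\sqrt{\rho_0}$, this means
\begin{equation}\label{z0}
\rho_0^{3/2}z_0,\ \rho_0^2z_0'\in L^2(O).
\end{equation}

\emph{Step 1: regularity away from vacuum.} We use the following standard fact
\cite[Ch.~III]{LSU}. Let $I'$ be a compact interval, and let $\theta>0$ be Lipschitz
on $I'\times[0,T]$. The Dirichlet problem for $(\theta w)_t-w_{yy}=p$ has a unique
solution $w\in L^2H_0^1\cap CL^2$ if $p\in L^2H^{-1}$ and $w(0)\in L^2$. If
$p\in L^2L^2$ and $w(0)\in H_0^1$, then $w\in L^2H^2\cap H^1L^2$.

Let $I'\subset O$, and let $\chi$ be smooth on $\bar I$ and supported in $I'$. It need
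not vanish at an endpoint of $I$. Put $\theta=\kappa\rho_0$ and
$\ell=\theta(\chi v)_t-(\chi v)_{yy}$. By \eqref{vL},
\[
\ell=\chi(\beta v_y-\sigma v-R_y^2h)-2\chi'v_y-\chi''v,
\]
so $\ell_t\in L^2H^{-1}(I')$. Solve the Dirichlet problem with $p=\ell_t$ and
$w(0)=\chi z_0$. By the definition of $z_0$, the function $\chi g+\int_0^tw\,ds$ solves
the same equation as $\chi v$, with the same initial and boundary values. The two
agree by the energy estimate, so $w=\chi z$. As $\chi$ is arbitrary,
$z\in L^2H^1_{loc}(O)$. But then $\ell_t\in L^2L^2$, and $\chi z_0\in H_0^1(I')$ by
\eqref{z0} and \eqref{comp2}. Hence $\chi z\in L^2(H^2\cap H_0^1)\cap H^1L^2$, with
initial value $\chi z_0$.

\emph{Step 2: weighted estimates.} Fix a smooth function $\omega$ with values in
$[0,1]$ that vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. Then
$\chi_\varepsilon=\omega(\rho_0/\varepsilon)$ has compact support in $O$, and
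\[
|\chi_\varepsilon'|\le C\rho_0^{-1/2},\qquad|\chi_\varepsilon''|\le C\rho_0^{-1}
\]
uniformly in $\varepsilon$. So $\zeta=\chi_\varepsilon\sqrt{\rho_0}$ satisfies
$\zeta^2\le\rho_0$ and $|\zeta'|\le C$. By Step 1 we may multiply \eqref{z} by
$\zeta^4z$ and by $\zeta^8z_t$, and integrate by parts. Young's inequality gives
\begin{align*}
\frac d{dt}\int\kappa\rho_0\zeta^4z^2+\int\zeta^4z_y^2&\le C\int_O(\rho_0z^2+q^2),\\
\frac d{dt}\int\zeta^8z_y^2+\int\kappa\rho_0\zeta^8z_t^2
&\le C\int_O(\zeta^4z_y^2+\rho_0z^2+q^2).
\end{align*}
Integrate in time, use \eqref{z0}, and let $\varepsilon\to0$. On $O$ we obtain
\[
\rho_0^{3/2}z,\ \rho_0^2z_y\in L^\infty L^2,\qquad
\rho_0z_y,\ \rho_0^{5/2}z_t\in L^2L^2,
\]
and then $\rho_0^2z_{yy}\in L^2L^2$ by \eqref{z}. With the bounds on
$\chi_\varepsilon'$ and $\chi_\varepsilon''$, it follows that
$\chi_\varepsilon\rho_0z$ is bounded in $L^2H^1$ and $\chi_\varepsilon\rho_0^2z$ is
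bounded in $Y$, on the whole of $I$. Letting $\varepsilon\to0$ and using
$\rho=\rho_0/J$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Sufficiency.} By \eqref{v} and Lemmas \ref{L31} and \ref{L32},
$\dv v\in L^2H^2$. So $v_r,v/r\in L^2H^2$. Write \eqref{v} as
\begin{equation}\label{vrr}
v_{rr}=\rho\dot v+h-m(v_r-v/r)/r .
\end{equation}
This gives $\sqrt\rho\,v_{rr}\in L^\infty L^2$. From $\rho=\rho_0/J$ we have
$|\rho_r|\le C\sqrt\rho$, and hence $\rho v_r,\rho_rv_r\in Y$. Multiplying \eqref{vrr} by
$\rho$ now shows that $\rho v_{rr}\in Y$. In particular
$\rho v_{rrr}\in L^\infty L^2$. In the identity
\[
G_{rrr}=\rho v_{rr}+2\rho_rv_r+\rho_{rr}v-(\rho f)_{rr},
\]
the first two terms on the right are in $Y$ and the last two are in $L^\infty H^1$.
Thus $G\in L^\infty H^4$, and Lemma \ref{L24} gives $\rho\in CH^4$. Now the last two terms
are in $Y$ as well. So $G\in L^2H^5$, and Lemma \ref{L24} gives $\rho,P\in CH^5$.

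Therefore $\Theta\in L^\infty H^4\cap L^2H^5$, which is the claim for ${\bf u}$. The
claims for ${\bf u}_t$ follow from the bounds on $v$, because $u_t=v-uu_r$ with
$uu_r\in L^\infty H^4$, and
$|\nabla^k{\bf v}|\le C\big(|v|/r+\sum_{j=1}^k|\partial_r^jv|\big)$.

\emph{Necessity.} Assume \eqref{high}, and let $e\in O$ be an endpoint of $I$. Near
$e$, the density is bounded below on $[0,T]$. There $v\in L^\infty H^3$ by \eqref{high},
and $v=G_r/\rho+f\in CH^1$. By interpolation, $v_r$ and $v_{rr}$ are continuous up to
$r=e$ and $t=0$. So is $h$, by Lemma \ref{L31}. Then \eqref{v} shows that $\dot v$ is
continuous there, with initial value $z_0$. Since $u(e,t)=v(e,t)=0$ for all $t$, we get
$z_0(e)=0$. This is \eqref{comp2}.
\end{proof}

\end{document}
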